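\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sign-changing solutions of every prescribed mass for NLS\\ beyond Sobolev critical growth on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of prescribed mass for focusing nonlinear Schr\"odinger equations on an arbitrary smooth bounded domain of $\R^N$, $N\ge3$, when the nonlinearity grows faster than the Sobolev critical power. For a range of logarithmically supercritical nonlinearities, including $u^5\log(2+u^2)$ in dimension three, we prove that every mass is attained by infinitely many classical sign-changing solutions. For the pure power $p=2^*+\eps$, any given mass is attained by at least $\eps^{-N/2+o(1)}$ such solutions as $\eps\to0^+$. No symmetry is assumed. The proof compares two estimates for a truncated problem. A Morse index count gives solutions with little potential energy, while the Pohozaev identity forces any solution reaching the truncation level to carry energy at a very large number of scales.
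\end{abstract}

\medskip
{\small\noindent\textbf{Key Words:} Normalized solutions; Sobolev supercritical growth; bounded domains; sign-changing solutions; Morse index; Pohozaev identity.}

\section{Introduction and main results}

In \cite{JS}, Jeanjean and Song showed that the mass supercritical NLS energy on a compact metric graph has any given number of sign-changing constrained critical points, provided that the mass is small. They also pointed to bounded domains as a natural setting for the same question. Here we consider, on a bounded domain $\Om\subset\R^N$, the functional
\begin{equation*}
E(u)=\frac12\int_\Om|\nabla u|^2dx-\int_\Om F(u)\,dx,\qquad F(s)=\int_0^sf(t)\,dt,
\end{equation*}
on the set of functions of mass $\mu>0$. Its critical points solve
\begin{equation}\label{P}
-\Delta u+\la u=f(u)\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,\qquad\int_\Om u^2dx=\mu,
\end{equation}
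where the Lagrange multiplier $\la$ is one of the unknowns. For odd $f$, each solution gives a standing wave $e^{\mathrm i\la t}u(x)$ of the time-dependent NLS. The mass is then the power of a beam in nonlinear optics, or the number of atoms in a condensate.

Most of the literature concerns $f(u)=|u|^{p-2}u$. When $p>2+4/N$, the energy is unbounded from below on the constraint, and the first results required a small mass \cite{NTV,PV,DDGS,SZ}. This restriction has recently been removed. Galant and Weth \cite{GW} obtained infinitely many solutions of every mass on compact graphs. Soave \cite{So} did so in a ball for $p<2^*:=2N/(N-2)$. Finally, Wang and Chang \cite{WC} treated all bounded Lipschitz domains for $2+4/N\le p\le2^*$.

Much less is known above the Sobolev exponent. Soave \cite[Remark 1.2(i)]{So} asked whether every mass is attained when $p\ge2^*$. Wang and Yin \cite{WY} proved that the masses of the radial solutions in a ball are then bounded, and left the nonradial supercritical problem open. On a general domain there are two obstacles. The functional $E$ is no longer finite on $H^1_0(\Om)$. Moreover, the usual remedy of truncating $f$ requires an $L^\infty$ bound, which is normally derived from a smallness assumption, and none is available when the mass is arbitrary. The purpose of this paper is to show that critical growth is nevertheless not the threshold for the existence of solutions of every mass.

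\subsection*{Basic notations and main results}

Throughout the paper, $N\ge3$ and $\Om\subset\R^N$ is a bounded domain of class $C^\infty$. A solution of \eqref{P} is always classical, that is, it belongs to $C^2(\overline\Om)$. We make the following assumptions.
\begin{itemize}
\item[$(f_1)$] $f\in C^1(\R)$ is odd, and there exist $1<a\le b$ such that $0<af(s)\le sf'(s)\le bf(s)$ for $s>0$.
\item[$(f_2)$] There exists $\gamma>1$ such that, for all large $s$,
\begin{equation}\label{super}
sf'(s)\ge\big(2^*-1+(\log s)^{-\gamma}\big)f(s).
\end{equation}
\item[$(f_3)$] $f(s)=O\big(s^{2^*-1}(\log s)^\alpha\big)$ as $s\to+\infty$, for some
$0<\alpha<\alpha_N:=\dfrac{2N}{N^2-2N+2}$.
\end{itemize}
The model is
\[
f(u)=|u|^{2^*-2}u\,\log^\alpha(2+u^2),\qquad 0<\alpha<\alpha_N,
\]
to which one may add focusing powers $|u|^{q-2}u$ with $2<q\le2^*$. Since $\alpha_3=6/5$, the nonlinearity $u^5\log(2+u^2)$ is allowed in dimension three. It is familiar from Tao's work on the defocusing supercritical wave equation \cite{Tao}.

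\begin{theorem}\label{thm1}
Assume $(f_1)$--$(f_3)$. For every $\mu>0$, problem \eqref{P} has infinitely many pairs of sign-changing solutions $(\la_j,\pm u_j)$, with $\la_j\to-\infty$ and $E(u_j)\to+\infty$.

More precisely, there exists $c=c(\Om)>0$ such that, for every $\mu>0$ and all sufficiently large $R$, there are at least $cR^{1/2}$ such pairs with $cR\le-\la\le R$.
\end{theorem}

There is no small parameter in Theorem \ref{thm1}: the domain, the nonlinearity and the mass are fixed. Our second result deals with pure powers above the Sobolev exponent.

\begin{theorem}\label{thm2}
Let $\mu_0>0$ and $0<\theta<N/2$. There exists $\eps_0>0$ such that, if $f(u)=|u|^{p-2}u$ with $p=2^*+\eps$ and $0<\eps<\eps_0$, then for every $0<\mu\le\mu_0$ problem \eqref{P} has at least $\eps^{-\theta}$ pairs of sign-changing solutions.
\end{theorem}

To prove these results, we modify $f$ above a level $T$ so that it has critical growth but still satisfies the strict inequality \eqref{super}. We then compare two bounds on the potential energy $\int_\Om ug(u)\,dx$, where $g$ is the modified nonlinearity.

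The first is an upper bound. We construct solutions by the penalized Galerkin scheme of Wang and Chang \cite{WC}, which gives $-\la\sim\La$ for a large eigenvalue $\La$. Penalizing the mass in this way goes back to \cite{BES}. Lower bounds on the Morse index of min-max solutions are due to \cite{BL,LS,Vi}, and their combination with eigenvalue counting to \cite{BL,Ta}. We need a much finer localization of $\la$ than in \cite{WC}. By selecting eigenvalues below which the spectrum is dense at every scale, and using the pointwise bounds on spectral clusters of Grieser and Sogge \cite{Gr,Sog}, we show that $\la+\La$ and the potential energy are both $O(\La^{1/N}\log\La)$. This holds uniformly for truncation levels as high as $T=\exp(\La^\tau)$, $\tau<1/\alpha$; see Proposition \ref{propex}.

The second is a lower bound, and it takes the place of the missing $L^\infty$ estimate. Under \eqref{super}, a concentrated peak cannot be isolated from the rest of the solution, since this would violate the Pohozaev identity. It must sit on a wider peak, which sits on a wider one, and so on. Proposition \ref{proptower} makes this quantitative: a solution of height $m$ carries energy on at least $c\log m/\log\log m$ dyadic scales. For $m>T$ this is more energy than our solutions have, so they solve the original equation. Bubble towers in slightly supercritical problems were constructed in \cite{DDM,GJP}. The use of a local Pohozaev identity on an annulus free of concentration is inspired by Devillanova and Solimini \cite{DS}.

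\begin{remark}
We do not obtain infinitely many solutions of every mass for a fixed power $p>2^*$, and we leave this problem open on general domains. Heuristically, a peak of height $s$ has energy of order $(f(s)/s^{2^*-1})^{-(N-2)/2}$. An infinite tower therefore has finite energy for such a power, and also for the model nonlinearity with $\alpha>2/(N-2)$. The gap between $\alpha_N$ and $2/(N-2)$ comes from the factor $\La^{1/N}$ in the upper bound.
\end{remark}

Section \ref{secpre} introduces the truncation and selects the eigenvalues. In Section \ref{secex} we solve the truncated problem, and in Section \ref{sectower} we prove the lower bound. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{secproof}.

\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item $0<\la_1(\Om)<\la_2(\Om)\le\cdots$ are the Dirichlet eigenvalues of $-\Delta$, and $\phi_1,\phi_2,\dots$ are corresponding $L^2$-orthonormal eigenfunctions, with $\phi_1>0$.
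\item $X_n=\operatorname{span}\{\phi_1,\dots,\phi_n\}$ and $\cN(t)=\#\{j:\la_j(\Om)\le t\}$.
\item We write $\om=-\la$. Functions of $H_0^1(\Om)$ are extended by zero, and integrals without an indicated domain are over $\Om$.
\item For a nonlinearity $g$, we set $G(s)=\int_0^sg$, $V(s)=g(s)/s$ and $V(0)=0$.
\item $B_r$ is the ball of radius $r$ centered at the origin.
\end{itemize}

\section{Preliminary results}\label{secpre}

Fix constants $1<a\le2^*-1\le b$ and $K,s_0\ge1$. Given $\ell\ge1$, we say that $g$ is \emph{$\ell$-admissible} if:
\begin{itemize}
\item[$(g_1)$] $g\in C^1(\R)$ is odd, $K^{-1}\le g(1)\le K$, and $0<ag(s)\le sg'(s)\le bg(s)$ for $s>0$;
\item[$(g_2)$] $sg'(s)\ge(2^*-1)g(s)$ for $s\ge s_0$;
\item[$(g_3)$] $V(s)^{(N-2)/2}\le s^2\min\{K\log(es),\ell\}$ for $s\ge1$.
\end{itemize}
The letters $c,C$ denote positive constants which may depend on $\Om,a,b,K,s_0$ and on the parameters $\gamma,\mu_0,A$ below. They never depend on $\ell$ or on the particular function $g$.

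If $g$ is $\ell$-admissible, then $V$ is even, continuous and increasing on $[0,\infty)$, and
\begin{gather}
0\le(a+1)G(s)\le sg(s),\qquad V(s)\le g'(s)\le bV(s)\qquad\text{for }s\in\R,\label{basic1}\\
V(s)\ge c|s|^{4/(N-2)},\qquad V(s)^{N/2}\le\ell\,sg(s)\qquad\text{for }|s|\ge1.\label{basic2}
\end{gather}

\begin{lemma}\label{lemtrunc}
Let $f$ satisfy $(g_1)$ and $(g_2)$. Let $\gamma>1$ and $T\ge4\max\{s_0,e\}$, and assume that \eqref{super} holds for $s\ge T/4$. Then there exists $g$ satisfying $(g_1)$, $(g_2)$, and \eqref{super} for $s\ge T/4$, such that
\[
g=f\ \text{ on }[-T,T],\qquad g(s)\le\min\Big\{f(s),\ C\frac{f(T)}{T^{2^*-1}}\,s^{2^*-1}\Big\}\ \text{ for }s\ge1.
\]
\end{lemma}

\begin{proof}
Let $\zeta:[T,\infty)\to[0,1]$ be continuous, with $\zeta(T)=1$ and $\zeta=0$ on $[2T,\infty)$. For $s\ge T$, set
\[
q(s)=\zeta(s)\frac{sf'(s)}{f(s)}+(1-\zeta(s))\big(2^*-1+(\log s)^{-\gamma}\big),\qquad
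g(s)=f(T)\exp\int_T^sq(t)\frac{dt}t.
\]
Put $g=f$ on $[0,T]$ and extend $g$ as an odd function. Then $g\in C^1(\R)$ and, for $s\ge T$,
\[
2^*-1+(\log s)^{-\gamma}\le\frac{sg'(s)}{g(s)}=q(s)\le\frac{sf'(s)}{f(s)}.
\]
This gives $(g_1)$, $(g_2)$, \eqref{super} and $g\le f$ on $[0,\infty)$. The function $g(s)s^{1-2^*}$ is nondecreasing on $[s_0,\infty)$, and its limit is at most $2^be^{1/(\gamma-1)}f(T)T^{1-2^*}$. On $[1,s_0]$ it is at most $f(s_0)\le s_0^{2^*-1}f(T)T^{1-2^*}$.
\end{proof}

We use three classical facts from spectral theory. The first is Weyl's law, $\cN(t)\sim C_\Om t^{N/2}$. The second is the estimate of \cite[Theorem 1.1]{Sog} (see also \cite{Gr}), which can be written as
\begin{equation}\label{sogge}
\sum_{t\le\sqrt{\la_j(\Om)}\le t+1}\phi_j(x)^2\le Ct^{N-1}\qquad\text{for }x\in\Om,\ t\ge1.
\end{equation}
The third is the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS}: if $0\le W\in L^{N/2}(\R^N)$, then $-\Delta-W$ has at most $C\int_{\R^N}W^{N/2}$ negative eigenvalues on $\R^N$.

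\begin{lemma}\label{lemgood}
There exists $c_0=c_0(\Om)>0$ such that, for every large $R$, one can find a set $\Sigma_R\subset[c_0R,R]$ of at least $c_0R^{1/2}$ eigenvalues, at mutual distance at least $R^{1/2}$, each $\La\in\Sigma_R$ satisfying
\begin{equation}\label{good}
\cN(\La)-\cN(\La-t)\ge c_0\,t\,\La^{(N-2)/2}\qquad\text{for }0\le t\le\La.
\end{equation}
\end{lemma}

\begin{proof}
We use a rising sun argument. Let $\sigma=\cN(R)/(2R)\ge cR^{(N-2)/2}$ and
\[
M(s)=\max_{0\le t\le s}\big(\cN(t)-\sigma t\big).
\]
This is a nondecreasing step function. If it jumps at $\La\le R$, then $\La$ is an eigenvalue, the jump is at most its multiplicity, and $M(\La)=\cN(\La)-\sigma\La$. The last identity gives $\cN(\La)-\cN(\La-t)\ge\sigma t$ for $0\le t\le\La$, hence \eqref{good}.

We have $M(R)\ge\cN(R)/2$. By Weyl's law, $M(c_1R)\le\cN(c_1R)\le\cN(R)/4$ for a small $c_1>0$. The jumps in $(c_1R,R]$ thus add up to at least $cR^{N/2}$. Cut this interval into consecutive pieces of length $R^{1/2}$, the last one possibly shorter. Integrating \eqref{sogge}, we see that each piece contains at most $CR^{(N-1)/2}$ eigenvalues, counted with multiplicity. Hence at least $cR^{1/2}$ pieces contain a jump. We choose one jump in every second such piece.
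\end{proof}

\section{Solutions of the truncated problem}\label{secex}

The main result of this section is the following.

\begin{proposition}\label{propex}
Let $\mu_0>0$. There exists $\La_0$, depending only on $\Om,a,b,K,s_0,\mu_0$, with the following property. Let $\La\ge\La_0$ be an eigenvalue satisfying \eqref{good}, and let $g$ be $\ell$-admissible with
\begin{equation}\label{ell}
\ell\le\La^{(N-2)/2}/\log\La.
\end{equation}
Then, for every $0<\mu\le\mu_0$, there exist $\om\in\R$ and $u\in C^2(\overline\Om)$ such that $\int u^2=\mu$,
\begin{equation}\label{eqg}
-\Delta u=\om u+g(u)\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
and
\begin{equation}\label{upper}
0\le\La-\om\le\La^{1/N}\log\La,\qquad\int ug(u)\le C\La^{1/N}\log\La,\qquad\int|\nabla u|^2\le C\La.
\end{equation}
\end{proposition}

We first estimate how many eigenvalues a potential can push below a given level.

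\begin{lemma}\label{lemcount}
Let $\La\ge2$, $\La/2\le\om\le\La$ and $0<\delta\le\La$. Let $0\le W\in L^\infty(\Om)$ and $W_\delta=W\mathbf 1_{\{W>\delta\}}$. If $Y\subset H_0^1(\Om)$ is a subspace on which
\[
Q(v):=\int|\nabla v|^2-\int(\om+W)v^2\le0,
\]
then
\[
\dim Y\le\cN(\om+2\delta)+C\Big(\frac{\La^{(N-1)/2}}\delta+\La^{(N-2)/2}\log\La\Big)\int W_\delta+C\int W_\delta^{N/2}.
\]
\end{lemma}

\begin{proof}
It suffices to find a subspace on which $Q$ is positive definite and whose codimension is bounded by the right-hand side.

We first require $v$ to be orthogonal to every $\phi_j$ with $\la_j(\Om)\le\om+2\delta$. Let $J=\{j:\om+2\delta<\la_j(\Om)\le4\La\}$. Write $v=v_1+v_2$, where $v_1=\sum_{j\in J}\xi_j\phi_j$ and $v_2$ involves only eigenvalues larger than $4\La$. Since $W\le\delta+W_\delta$ and $\om+\delta\le2\La$,
\begin{equation}\label{split}
Q(v)\ge\Big[\sum_{j\in J}(\la_j(\Om)-\om-\delta)\xi_j^2-2\int W_\delta v_1^2\Big]+\Big[\frac12\int|\nabla v_2|^2-2\int W_\delta v_2^2\Big].
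\end{equation}

In the variables $(\la_j(\Om)-\om-\delta)^{1/2}\xi_j$, the first bracket has matrix $I-B$ with $B\ge0$. It is therefore positive definite on a subspace of codimension at most
\[
\operatorname{tr}B=2\int W_\delta(x)\sum_{j\in J}\frac{\phi_j(x)^2}{\la_j(\Om)-\om-\delta}\,dx.
\]
Cut $(\om+2\delta,4\La]$ into intervals of length $\La^{1/2}$. By \eqref{sogge}, the inner sum is at most
\[
\sum_{0\le i\le4\La^{1/2}}\frac{C\La^{(N-1)/2}}{\delta+i\La^{1/2}}\le C\Big(\frac{\La^{(N-1)/2}}\delta+\La^{(N-2)/2}\log\La\Big).
\]

Finally, by the Cwikel--Lieb--Rozenblum inequality, $8\int W_\delta v_2^2\le\int|\nabla v_2|^2$ under at most $C\int W_\delta^{N/2}$ linear conditions on $v_2$. The second bracket in \eqref{split} is then at least $\frac14\int|\nabla v_2|^2$.
\end{proof}

Let $\La$ be an eigenvalue, $k=\cN(\La)$ and $n>k$. Following \cite{WC}, we consider on $X_n$ the even $C^2$ functional
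\[
\Phi_n(u)=\frac12\int|\nabla u|^2-\int G(u)-\frac{\mu\La}{2n}\Big(\frac1\mu\int u^2\Big)^n.
\]
The next lemma is essentially contained in \cite[Lemmas 2.2 and 2.3]{WC}. We include its proof for completeness.

\begin{lemma}\label{lemselect}
The functional $\Phi_n$ has a critical point $z\in X_n\setminus\{0\}$ such that the number $\om=\La(\mu^{-1}\int z^2)^{n-1}$ satisfies
\begin{equation}\label{budget}
0<\om\le\La,\qquad\int zg(z)\le\frac{a+1}{a-1}\,\mu(\La-\om).
\end{equation}
Moreover, $\int|\nabla v|^2-\int(\om+g'(z))v^2\le0$ on a subspace of dimension $k-1$.
\end{lemma}

\begin{proof}
Let $v$ belong to the unit $L^2$-sphere of $X_n$. For $t>0$,
\[
t^{-1}\frac d{dt}\Phi_n(tv)=\int|\nabla v|^2-\int V(tv)v^2-\La(t^2/\mu)^{n-1}.
\]
This function of $t$ is positive near $0$, has negative derivative and tends to $-\infty$. Hence $\Phi_n$ has a unique maximum point $t(v)v$ on the ray through $v$, this maximum is nondegenerate, and $t(\cdot)$ is $C^1$. The even function $\psi(v)=\Phi_n(t(v)v)$ is $C^2$, because $\psi'(v)=t(v)\Phi_n'(t(v)v)$ on tangent vectors. We view it as a function on $\R P^{n-1}$. On the copy of $\R P^{k-1}$ given by $X_k$,
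\[
\psi\le\frac{\mu\La}2\max_{y\ge0}\Big(y-\frac{y^n}n\Big)=\frac{\mu\La}2\Big(1-\frac1n\Big)=:\bar c.
\]

Approximate $\psi$ in $C^2$ by Morse functions $\psi_i$. The $\mathbb Z_2$ fundamental class of $\R P^{k-1}$ is nonzero in $\R P^{n-1}$, and hence in any sublevel set of $\psi_i$ containing $\R P^{k-1}$. So $\psi_i$ has a critical point of index $k-1$ at a level at most $\bar c+o(1)$. In the limit we obtain a critical point $v$ of $\psi$, with $\psi(v)\le\bar c$, whose Hessian is nonpositive on a space of dimension $k-1$.

Then $z=t(v)v$ is a critical point of $\Phi_n$. The differential of $v\mapsto t(v)v$ maps this space injectively to a space which is $\Phi_n''(z)$-orthogonal to $z$ and on which $\Phi_n''(z)\le0$. Adding $z$, we get a space of dimension $k$ on which $\Phi_n''(z)\le0$. On the $L^2$-orthogonal complement of $z$, the form $\Phi_n''(z)$ coincides with the one in the statement. This proves the last assertion.

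Set $y=\mu^{-1}\int z^2$. From $2\Phi_n(z)-\Phi_n'(z)z\le2\bar c$ we get
\[
0\le\int\big(zg(z)-2G(z)\big)\le\mu\La\Big(1-\frac1n\Big)(1-y^n).
\]
Thus $y\le1$. Since $(1-\frac1n)(1-y^n)\le1-y^{n-1}$, \eqref{budget} follows from \eqref{basic1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propex}]
Let $z$ and $\om$ be given by Lemma \ref{lemselect}. We claim that, if $\La_0$ is large, then for every $n>k$
\begin{equation}\label{claim}
\La-\om\le\La^{1/N}\log\La.
\end{equation}
Suppose not, and set $d=\min\{\La-\om,\La/2\}$. Then $d\ge\La^{1/N}\log\La$, and $\int zg(z)\le Cd$ by \eqref{budget}.

Put $W=g'(z)$ and $\delta=d/4$. At a point where $W>\delta$, we have $V(z)>\delta/b>K$, so that $|z|>1$. By $(g_3)$, $z^2\log(e|z|)\ge cd^{(N-2)/2}$ there. Since $d\le\La$, this implies $z^2\ge cd^{(N-2)/2}/\log\La$. Using $W\le b\,zg(z)/z^2$ and \eqref{basic2}, we obtain
\[
\int W_\delta\le Cd^{1-(N-2)/2}\log\La,\qquad\int W_\delta^{N/2}\le C\ell d.
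\]
We apply Lemma \ref{lemcount} to the subspace given by Lemma \ref{lemselect}, with $\om$ replaced by $\La-d\ge\om$. This gives
\[
k-1\le\cN\Big(\La-\frac d2\Big)+Cd\La^{(N-2)/2}\Big(\frac{\La^{1/2}\log\La}{d^{N/2}}+\frac{\log^2\La}{d^{(N-2)/2}}+\frac\ell{\La^{(N-2)/2}}\Big).
\]
By the lower bound on $d$ and \eqref{ell}, the last factor tends to $0$ as $\La\to\infty$, uniformly in $n$, $g$ and $\mu$. On the other hand, \eqref{good} gives $k-\cN(\La-d/2)\ge\frac{c_0}2d\La^{(N-2)/2}$. This is a contradiction for large $\La$, and \eqref{claim} is proved.

We now fix $\La$ and let $n\to\infty$, writing $z_n,\om_n$. By \eqref{budget}, \eqref{claim} and the identity $\int|\nabla z_n|^2=\om_n\int z_n^2+\int z_ng(z_n)$, the pairs $(\om_n,z_n)$ satisfy \eqref{upper}. Moreover,
\[
\int z_n^2=\mu(\om_n/\La)^{1/(n-1)}\to\mu.
\]
Up to a subsequence, $\om_n\to\om$, and $z_n\to u$ weakly in $H^1_0(\Om)$, strongly in $L^2(\Om)$ and almost everywhere. Hence $\int u^2=\mu$, and \eqref{upper} holds by lower semicontinuity and Fatou's lemma.

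By $(g_3)$, $g$ has at most critical growth. Thus $g(z_n)$ is bounded in $L^{2N/(N+2)}(\Om)$ and converges weakly to $g(u)$, so $u$ is a weak solution of \eqref{eqg}. Since $V(u)\in L^{N/2}(\Om)$, the Br\'ezis--Kato theorem \cite{BK} gives $u\in L^q(\Om)$ for all $q<\infty$. Elliptic regularity then yields $u\in C^2(\overline\Om)$.
\end{proof}

\section{A lower bound on the energy of tall solutions}\label{sectower}

The following estimate applies to all solutions of \eqref{eqg}, whatever their sign or Morse index.

\begin{proposition}\label{proptower}
Let $\gamma>1$ and $A\ge1$. There exist $m_0,c>0$, depending only on $\Om,a,b,K,s_0,\gamma,A$, with the following property. Let $g$ be $\ell$-admissible, let $\om\ge0$, and let $u\in C^2(\overline\Om)$ solve \eqref{eqg} with $m:=\|u\|_\infty\ge m_0$. Assume that $g$ satisfies \eqref{super} on $[m/4,m]$ and that
\begin{equation}\label{polylog}
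\om+\ell+\int|\nabla u|^2\le(\log m)^A.
\end{equation}
Then
\begin{equation}\label{lower}
\int ug(u)\ge\frac c\ell\,\frac{\log m}{\log\log m}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $0\in\Om$ and $u(0)=m$. Throughout the proof $m_0$ is taken sufficiently large. Set
\[
\mathcal E=\int|\nabla u|^2,\qquad U=\om+V(u),\qquad D(s)=sg(s)-2^*G(s),\qquad r_0=V(m)^{-1/2}.
\]
Then $-\Delta u=Uu$ in $\Om$, and $r_0\le Cm^{-2/(N-2)}$ by \eqref{basic2}. We divide the proof into four steps.

\medskip
\noindent\textbf{Step 1:} The contribution of the peak.

By \eqref{polylog}, $\om\le V(m)$. The function $u(r_0\,\cdot)/m$ is therefore bounded by $1$ in $r_0^{-1}\Om$, and its Laplacian is bounded by $2$. The boundaries of these dilated domains are uniformly smooth, so the gradient estimates up to the boundary give $|\nabla u|\le Cm/r_0$. Hence, for some $c_2\in(0,1)$, we have $B_{c_2r_0}\subset\Om$ and $u\ge m/2$ in this ball.

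The function $D$ is even and $D'(s)=sg'(s)-(2^*-1)g(s)$. Thus $D\ge-C$ on $\R$ by $(g_1)$ and $(g_2)$. For $m/2\le s\le m$, \eqref{super} and $(g_1)$ give
\[
D(s)+C\ge(\log m)^{-\gamma}\int_{m/4}^{m/2}g(t)\,dt\ge c(\log m)^{-\gamma}mg(m).
\]
Also $mg(m)r_0^N=m^2V(m)^{-(N-2)/2}\ge1/\ell$ by $(g_3)$.

For $\rho\ge2r_0$, let $\chi\in C_c^\infty(B_\rho)$ satisfy $0\le\chi\le1$, $\chi=1$ in $B_{\rho/2}$ and $|\nabla\chi|\le C/\rho$. The above estimates give
\begin{equation}\label{peak}
\int\chi D(u)\ge\frac c{\ell(\log m)^\gamma}-C\rho^N.
\end{equation}

\medskip
\noindent\textbf{Step 2:} A local Pohozaev inequality.

Define
\[
I(\rho)=\int_{B_\rho\setminus B_{\rho/2}}\Big(|\nabla u|^2+\frac{u^2}{|x|^2}+Uu^2\Big)dx.
\]
We claim that, for $\rho\ge2r_0$,
\begin{equation}\label{poho}
\frac c{\ell(\log m)^\gamma}\le I(\rho)+(1+\om)\rho^2\mathcal E+\rho^N.
\end{equation}
Let $H(s)=\om s^2/2+G(s)$, so that $0\le H(u)\le Uu^2$, and let $\nu$ be the outer normal to $\partial\Om$. For a smooth vector field $Z$, multiplying the equation by $Z\cdot\nabla u$ gives
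\begin{equation}\label{rellich}
\int\Big[\sum_{i,j}\partial_iZ_j\,\partial_iu\,\partial_ju-\Big(\frac12|\nabla u|^2-H(u)\Big)\operatorname{div}Z\Big]=\frac12\int_{\partial\Om}|\nabla u|^2\,Z\cdot\nu.
\end{equation}
Taking for $Z$ a fixed extension of $\nu$, and using $\int Uu^2=\mathcal E$, we get $\int_{\partial\Om}|\nabla u|^2\le C\mathcal E$.

Next we take $Z=\chi x$ in \eqref{rellich}, and eliminate $\int\chi|\nabla u|^2$ by testing the equation with $\chi u$. All terms containing $\nabla\chi$ are bounded by $CI(\rho)$. We obtain
\[
\frac{N-2}2\int\chi D(u)\le\om\int\chi u^2-\frac12\int_{\partial\Om}\chi|\nabla u|^2\,x\cdot\nu+CI(\rho).
\]
Hardy's inequality,
\begin{equation}\label{hardy}
\int_{\R^N}\frac{w^2}{|x|^2}\le4\int_{\R^N}|\nabla w|^2\qquad\text{for }w\in H^1(\R^N),
\end{equation}
shows that $\int\chi u^2\le4\rho^2\mathcal E$. For the boundary term, note that $\Om$ has exterior tangent balls of a fixed radius $r_\Om$. Since $0\in\Om$, we have $|x+r_\Om\nu(x)|\ge r_\Om$ on $\partial\Om$, that is, $x\cdot\nu\ge-|x|^2/(2r_\Om)$. The boundary term is thus at most $C\rho^2\mathcal E$. Together with \eqref{peak}, this proves \eqref{poho}.

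\medskip
\noindent\textbf{Step 3:} Decay across annuli with small potential.

Let $\mathcal A_i=B_{2^{-i}}\setminus B_{2^{-i-1}}$. By scaling, there is a constant $C_N$ such that, for all $i$ and all $w\in H^1(\R^N)$,
\begin{equation}\label{sob}
\|w\|^2_{L^{2^*}(\mathcal A_i)}\le C_N\int_{\mathcal A_i}\Big(|\nabla w|^2+\frac{w^2}{|x|^2}\Big).
\end{equation}
Call the index $i$ \emph{light} if $\|U\|_{L^{N/2}(\mathcal A_i\cap\Om)}\le1/(10C_N)$, and \emph{heavy} otherwise. Suppose that $h\ge16$ and that the $2h$ indices $i_0-h,\dots,i_0+h-1$ are light. We claim that
\begin{equation}\label{neck}
I(\rho)\le C2^{-h/4}\mathcal E\qquad\text{for }\rho=2^{-i_0}.
\end{equation}
Consider the Lipschitz function
\[
\varphi(x)=\Big(\min\Big\{\frac{|x|}\rho,\frac\rho{|x|}\Big\}^{1/8}-2^{-h/8}\Big)_+.
\]
It vanishes outside these $2h$ annuli and satisfies $|\nabla\varphi|\le(\varphi+2^{-h/8})/(8|x|)$. Set $w=\varphi u$. Testing the equation with $\varphi^2u$, we find
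\[
\int|\nabla w|^2=\int|\nabla\varphi|^2u^2+\int Uw^2.
\]
By \eqref{hardy}, the first term on the right is at most $\frac18\int|\nabla w|^2+\frac182^{-h/4}\mathcal E$. For the second one, we apply H\"older's inequality and \eqref{sob} on each annulus, sum, and use \eqref{hardy} again. This gives $\int Uw^2\le\frac12\int|\nabla w|^2$. Hence
\[
\int\Big(|\nabla w|^2+\frac{w^2}{|x|^2}+Uw^2\Big)\le C2^{-h/4}\mathcal E.
\]
On $\mathcal A_{i_0}$ we have $\varphi\ge1/2$ and $|\nabla\varphi|\le1/|x|$, so \eqref{neck} follows.

\medskip
\noindent\textbf{Step 4:} Counting the heavy annuli.

Let $n=\lfloor\frac12\log_2(1/r_0)\rfloor$, so that $n\ge c\log m$. For $n\le i<2n$,
\begin{equation}\label{range}
2r_0\le2^{-i}\le Cm^{-1/(N-2)}.
\end{equation}
Let $h$ be the smallest integer such that $2^{h/4}\ge(\log m)^{2A+\gamma+1}$. Then $16\le h\le C\log\log m$. If $[n,2n)$ contained $2h$ consecutive light indices, then \eqref{polylog}, \eqref{poho}, \eqref{neck} and \eqref{range} would give
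\[
c(\log m)^{-A-\gamma}\le C(\log m)^{-A-\gamma-1}+Cm^{-2/(N-2)}(\log m)^{2A}.
\]
This is false for $m\ge m_0$. So $[n,2n)$ contains at least $\lfloor n/(2h)\rfloor\ge c\log m/\log\log m$ heavy indices.

By \eqref{basic2}, $U^{N/2}\le C(\ell\,ug(u)+\om^{N/2}+1)$. By \eqref{polylog} and \eqref{range}, $(\om^{N/2}+1)|\mathcal A_i|$ tends to $0$ as $m\to\infty$, uniformly for $i\ge n$. Each heavy index $i\ge n$ therefore satisfies $\int_{\mathcal A_i}ug(u)\ge c/\ell$. Summing over these indices proves \eqref{lower}.
\end{proof}

\section{Sign-changing solutions of every mass}\label{secproof}

We begin with an observation common to both proofs. Let $R$ be large, and suppose that Proposition \ref{propex} applies, for every $\La\in\Sigma_R$, to a function $g$ which coincides with $f$ on $[-T,T]$. Suppose also that all the resulting solutions satisfy
\begin{equation}\label{goal}
\|u\|_\infty\le T.
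\end{equation}
Then they solve \eqref{P} with $\la=-\om$, and $c_0R/2\le\om\le R$. Their multipliers are distinct, by \eqref{upper} and Lemma \ref{lemgood}, since $R^{1/N}\log R<R^{1/2}$. Testing the equation with $\phi_1$ gives
\[
(\la_1(\Om)-\om)\int u\phi_1=\int f(u)\phi_1.
\]
As $\om>\la_1(\Om)$ and $f(s)$ has the sign of $s$, each $u$ changes sign. Finally,
\[
E(u)=\frac{\om\mu}2+\int\Big(\frac12uf(u)-F(u)\Big)\ge\frac{\om\mu}2.
\]
We thus have at least $c_0R^{1/2}$ pairs of sign-changing solutions, with energy at least $c_0R\mu/4$. It remains to choose $T$ so that \eqref{ell} and \eqref{goal} hold.

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\mu>0$ and set $\beta=\alpha(N-2)/2$. The condition $\alpha<\alpha_N$ is equivalent to $(1-\beta)/\alpha>1/N$. In particular $\beta<1$, and we can choose $\tau>0$ such that
\begin{equation}\label{tau}
\tau\alpha<1,\qquad\tau(1-\beta)>\frac1N.
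\end{equation}
By $(f_1)$ and $(f_2)$, $f$ satisfies $(g_1)$ and $(g_2)$ for suitable constants. For large $R$, let $T=\exp(R^\tau)$ and let $g$ be given by Lemma \ref{lemtrunc}. By $(f_3)$ and the two upper bounds in that lemma, $g$ is $\ell$-admissible with
\[
\ell=C(\log T)^\beta=CR^{\tau\beta},
\]
and with constants $a,b,K,s_0$ independent of $R$. Since $\tau\beta<(N-2)/2$, condition \eqref{ell} holds for all $\La\in\Sigma_R$ when $R$ is large.

Let $(\om,u)$ be one of the solutions given by Proposition \ref{propex}, and suppose that $m=\|u\|_\infty>T$. Then $g$ satisfies \eqref{super} on $[m/4,m]$. Moreover $\log m>R^\tau$, so \eqref{upper} implies \eqref{polylog} with $A=2+1/\tau$. Comparing \eqref{lower} with \eqref{upper}, we get
\[
c\,\frac{R^{\tau(1-\beta)}}{\log R}\le\int ug(u)\le CR^{1/N}\log R.
\]
By \eqref{tau}, this is impossible for large $R$. Hence \eqref{goal} holds for every large $R$, and the theorem follows.
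\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $0<\eps\le1$, the function $f(s)=|s|^{2^*-2+\eps}s$ satisfies $(g_1)$ and $(g_2)$ with $a=2^*-1$, $b=2^*$ and $K=s_0=1$. Set
\[
T=e^{1/\eps},\qquad\gamma=2.
\]
For small $\eps$, \eqref{super} holds for $s\ge T/4$, and $f(T)T^{1-2^*}=e$. After increasing $K$, the function $g$ of Lemma \ref{lemtrunc} is therefore $\ell$-admissible, with $\ell$ and $K$ independent of $\eps$.

Choose $\theta<\theta'<N/2$ and let $R=\eps^{-2\theta'}$. For small $\eps$, Proposition \ref{propex} applies to all $\La\in\Sigma_R$ and all $0<\mu\le\mu_0$. If one of the resulting solutions had $m=\|u\|_\infty>T$, then \eqref{polylog} would hold with $A=N+1$. From \eqref{lower} and \eqref{upper} we would get
\[
\frac c{\eps\log(1/\eps)}\le\int ug(u)\le C\eps^{-2\theta'/N}\log(1/\eps).
\]
This is impossible for small $\eps$, because $2\theta'/N<1$. Hence \eqref{goal} holds, and \eqref{P} has at least $c_0\eps^{-\theta'}\ge\eps^{-\theta}$ pairs of sign-changing solutions.
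\end{proof}

\end{document}
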